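\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathfrak D}

\title{\large\bf INTERLACING DIFFUSIONS WITH ARBITRARY SCALE AND SPEED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis, O'Connell and Warren proved that $n+1$ copies of a one dimensional diffusion, reflected off $n$ non-intersecting copies of its Siegmund dual and suitably started, evolve as a Doob transform of a Karlin-McGregor process. They assume regular coefficients, a Yamada-Watanabe condition and restrictions at the boundary. We prove the theorem for every regular diffusion without killing. The scale function and speed measure are arbitrary, and sticky points and all boundary types are allowed. The two-level process exists, is unique in law and has a block determinant as its transition kernel. As applications we settle the squared Bessel case of dimension $0<d<2$ and determine which sequences of diffusions give consistent dynamics on Gelfand-Tsetlin patterns.
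\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper concerns a way of producing non-intersecting diffusions from local interactions. Fix a one dimensional diffusion with generator $L$. Its Karlin-McGregor semigroup $P_t^{n+1}$ describes $n+1$ independent copies killed when two of them meet \cite{KM}. Exchanging the scale function and the speed measure gives a second process, the conjugate or Siegmund dual \cite{Siegmund}, with generator $\hat L$. Let $Y$ consist of $n$ copies of the dual, kept apart by a Doob transform. Let $X$ consist of $n+1$ $L$-diffusions reflected off $Y$, so that the two levels interlace:
\[
X_1\le Y_1\le X_2\le\cdots\le Y_n\le X_{n+1}.
\]
The main result of Assiotis, O'Connell and Warren \cite[Theorem 2.19]{AOW} is that, for a suitable random choice of $Y(0)$, the level $X$ is by itself a Markov process, namely a Doob transform of $P_t^{n+1}$. This comes from an intertwining $P_t\Lambda=\Lambda Q_t$, where $Q_t$ is the semigroup of the pair.

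Their theorem is for $L=a(x)\frac{d^2}{dx^2}+b(x)\frac d{dx}$ and has three hypotheses.
\begin{itemize}
\item[(\textbf R)] $a$ is positive and $C^1$, and $b$ is continuous.
\item[(\textbf{YW})] Both $L$ and $\hat L$ satisfy a Yamada-Watanabe condition, with globally Lipschitz drift and linear growth.
\item[(\textbf{BC+})] Each endpoint is natural, entrance or instantaneously reflecting. At a reflecting endpoint $a$ does not degenerate and both drifts have finite limits.
\end{itemize}
The authors expected that the non-degeneracy requirement could be dropped. Our main result, Theorem \ref{main}, removes all three hypotheses. It holds for \emph{every} regular diffusion without killing, whether or not that diffusion solves a stochastic differential equation. It therefore covers skew and sticky diffusions, singular speed measures and diffusions in rough potentials. Absorbed particles are kept at the boundary, and this makes the three types of interlacing considered in \cite{AOW} cases of a single statement. We give three applications:
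\begin{itemize}
\item The squared Bessel constructions of \cite{AOW} hold for every dimension $d>0$. The range $0<d<2$ was excluded there.
\item Non-intersecting sticky Brownian motions can be built by reflection.
\item The consistency relations for Gelfand-Tsetlin patterns, whose study was left open in \cite[Section 3.1]{AOW}, are solved exactly by Darboux chains. Every conservative diffusion with atomless speed measure gives the bottom row of such a pattern, of any depth.
\end{itemize}

The proof in \cite{AOW} applies It\^o's formula to the transition density of the pair, and so needs that density to be $C^2$. We use instead that a determinant is linear in each row. If each row is a semimartingale attached to one particle, the product rule is enough, and it requires no smoothness. We define reflection by a martingale problem in the manner of Stroock and Varadhan \cite{SV}, with the derivative of the test function evaluated at the barrier. Each reflection term is then a determinant with two equal rows. Uniqueness is obtained in law. Strong solutions cannot be expected in this generality, since the equation of a single sticky Brownian motion has none \cite{EP}.

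We now discuss earlier work. The construction is due to Warren \cite{Warren} for Brownian motion. The block determinant, the cancellation of its rows at a collision and the analysis of its initial value come from \cite{Warren} and \cite{AOW}, and we adapt them here. An approach through generators is developed in \cite{BPS}, and was extended by Sun \cite{Sun} to Laguerre and Jacobi processes. Assiotis treated birth and death chains in \cite{A18}, and further arrays of diffusions, again under (\textbf{YW}), in \cite{A21}. The related determinant for coalescing particles has been proved for general skip-free processes by \'Sniady \cite{Sniady}; that result does not concern reflected dynamics. Kuznetsov and Yuan \cite{KY} interpret the composition of Doob transforms with Siegmund duality as a Darboux transformation. The dual of a general speed measure is the dual string of Krein's theory, see \cite{KW}.

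The paper is arranged as follows.
\begin{enumerate}[(i)]
\item Section 2 sets up the dual pair and the two-level process, and derives the main theorem from two propositions about that process.
\item Section 3 contains the applications.
\item Section 4 proves the two propositions.
\item The Appendix proves the form of Siegmund duality that we use.
\end{enumerate}

\section{Two-level construction}

\subsection{General diffusions and their conjugates}

Consider a regular diffusion without killing on an interval with endpoints $l<r$. An increasing continuous change of coordinate affects nothing below, so we put it in natural scale. Thus $-\infty\le l<r\le\infty$ and
\[
L=\frac d{dm}\frac d{dx},
\]
where $m$ is any Radon measure on $(l,r)$ that charges every open interval. The behaviour at a regular endpoint is specified by giving that point a mass in $[0,\infty]$. Zero mass means instantaneous reflection, finite positive mass means sticky reflection, and infinite mass means absorption. All other endpoints have mass zero.

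We run the process on the compact interval $[l,r]$. Natural, exit and absorbing endpoints are \emph{traps}: a particle at such a point stays there. The semigroup $P_t$ is Feller on $C[l,r]$ and $P_t1=1$. Its generator acts on the $\phi\in C[l,r]$ with $L\phi\in C[l,r]$, subject to $L\phi=0$ at exit and absorbing endpoints, and to $m(\{l\})L\phi(l)=\phi'(l+)$, $m(\{r\})L\phi(r)=-\phi'(r-)$ at the other regular endpoints. See \cite{IM,Mandl}.

The dual lives on the mass axis. Let $M$ be right-continuous on $(l,r)$ with $dM=m$, and put
\[
\hat l=M(l+)-m(\{l\}),\qquad \hat r=M(r-)+m(\{r\}).
\]
Let $\pi:(\hat l,\hat r)\to[l,r]$ be the generalized inverse of $M$. It is finite, continuous and non-decreasing, and $\pi(M(x))=x$. The atomless measure $\hat m=d\pi$ is the image of Lebesgue measure under $M$. Let $\hat E$ be its support in $(\hat l,\hat r)$. The complement of $\hat E$ consists of open intervals, called \emph{gaps}, one for each atom of $m$.

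The \emph{$\hat L$-diffusion}, where $\hat L=\frac d{d\hat m}\frac d{dy}$, is defined as follows. Take a Brownian motion with generator $d^2/dy^2$ and local times $\ell^y$, kill it on leaving $(\hat l,\hat r)$, and time change it by the inverse of $\int\ell^y\,\hat m(dy)$. We think of a dual particle in state $y$ as standing at $\pi(y)$. If $m$ has no atoms in $(l,r)$ this is the conjugate diffusion of \cite{AOW}, killed at the endpoints where it is absorbed there. At an interior atom of $m$, the two ends of the gap record on which side of the sticky point the particle is.

Write $\hat P_t$ for the semigroup of the dual, and $R_\alpha,\hat R_\alpha$ for the two resolvents. We use the following standard facts about time-changed Brownian motion, see \cite[Chapters 4 and 5]{IM} and \cite{KW,Kuchler}.
\begin{itemize}
\item[(D1)] The dual is strong Markov on $\hat E$ and c\`adl\`ag before its lifetime. It jumps only from one end of a gap to the other, so its image under $\pi$ is continuous.
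\item[(D2)] It has a continuous symmetric density $\hat p_t(y,y')$ with respect to $\hat m$. For $v\in C_c(\hat E)$, $\hat P_tv\to v$ locally uniformly as $t\downarrow0$.
\item[(D3)] If $v$ is bounded and $\hat m$-integrable, then $w=\hat R_\alpha v$ extends to a bounded $C^1$ function on $(\hat l,\hat r)$ with $dw'=(\alpha w-v)\,d\hat m$. It vanishes at each of $\hat l,\hat r$ that is finite, since the Green function is at most $\min(y-\hat l,\hat r-y)$.
\end{itemize}

\begin{defn}
Let $\D$ be the set of $\phi\in C[l,r]$ for which there are $g\in C[l,r]$ and a bounded $C^1$ function $w$ on $(\hat l,\hat r)$, vanishing at each finite end, such that
\[
d\phi=(w\circ M)\,dx,\qquad w'=g\circ\pi .
\]
We write $\nabla\phi=w$.
\end{defn}
Such a $\phi$ is in the domain of $L$, with $L\phi=g$. Indeed $d\phi'=g\,dm$. If $l$ is exit or absorbing then $\hat l=-\infty$, and boundedness of $w$ forces $g(l)=0$. If $l$ is regular and not absorbing, then $w(\hat l)=0$ gives $\phi'(l+)=m(\{l\})g(l)$. The same applies at $r$.

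Let $\A$ be the space of pairs $(f,v)$, where $v$ is a bounded Borel $\hat m$-integrable function on $\hat E$ and $f(x)=f(l)+\int_l^xv(M(\xi))\,d\xi$. Put
\[
\mathbf P_t(f,v)=(P_tf,\hat P_tv),\qquad \mathbf R_\alpha(f,v)=(R_\alpha f,\hat R_\alpha v).
\]
The next lemma is Siegmund duality in differential form. It is proved in the Appendix.

\begin{lem}\label{duality}
The operators $\mathbf P_t$ and $\mathbf R_\alpha$ map $\A$ into itself. If $(f,v)\in\A$, then $R_\alpha f\in\D$ and $\nabla R_\alpha f=\hat R_\alpha v$.
\end{lem}

Taking $v=\rho\circ\pi$ with $\rho\in C_c(l,r)$ shows that, for $l\le x<x'\le r$ and almost every $\eta$,
\begin{equation}\label{siegmund}
\int_x^{x'}\hat p_t(M\xi,M\eta)\,d\xi=P_t(x,[l,\eta])-P_t(x',[l,\eta]).
\end{equation}

\subsection{The two-level process and its transition kernel}

Fix $n\ge1$ and define
\begin{align*}
W^{n+1}&=\{x\in[l,r]^{n+1}:x_1<\cdots<x_{n+1}\},\\
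\hat W^n&=\{y\in\hat E^n:y_1<\cdots<y_n\},\\
W^{n,n+1}&=\{(x,y)\in[l,r]^{n+1}\times\hat W^n:x_1\le\pi(y_1)\le x_2\le\cdots\le\pi(y_n)\le x_{n+1}\}.
\end{align*}
For $\eta\in(l,r)^n$ we write $\eta\prec x$ if $x_k<\eta_k<x_{k+1}$ for all $k$. The maps $M$ and $\pi$ act on vectors coordinatewise.

By (D2), at a fixed positive time a dual particle is almost surely not at the end of a gap. It has only countably many jumps. So, among independent copies, whenever one jumps none of the others is at the end of a gap. It follows that they cannot change order without meeting. It also follows that, before they meet or die, ordered copies satisfy
\begin{equation}\label{separated}
Y_k(t)\vee Y_k(t-)<Y_{k+1}(t)\wedge Y_{k+1}(t-).
\end{equation}

Let $P_t^{n+1}$ be the semigroup on $W^{n+1}$ of independent $L$-diffusions killed when two meet. A single particle is not killed on reaching a trap. Let $\hat P^n_t$ be the semigroup on $\hat W^n$ of independent $\hat L$-diffusions killed when two meet or one dies. The path switching argument of Karlin and McGregor \cite{KM} applies to both. Thus $P_t^{n+1}$ maps $\det(f_j(x_i))$ to $\det(P_tf_j(x_i))$, and $\hat P_t^n$ maps $\det(v_j(y_k))$ to $\det(\hat P_tv_j(y_k))$. In particular $\hat P^n_t$ has density $\det(\hat p_t(y_k,y_j'))$ with respect to $\hat m^{\otimes n}$.

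Fix a Borel function $\hat h:\hat W^n\to(0,\infty)$ with $\hat P_t^n\hat h=e^{\lambda t}\hat h$, and let
\[
\hat P_t^{n,\hat h}=e^{-\lambda t}\,\hat h^{-1}\circ\hat P^n_t\circ\hat h .
\]
A process $Y$ with this semigroup has infinite lifetime. By absolute continuity on bounded time intervals it is c\`adl\`ag, it satisfies \eqref{separated}, and $\pi(Y)$ is continuous. We always take this version, and we augment filtrations in the usual way.

\begin{defn}\label{reflected}
Let $Y$ be Markov with semigroup $\hat P_t^{n,\hat h}$ with respect to a filtration $(\F_t)$. A continuous adapted process $X$ is a \emph{system of $n+1$ $L$-diffusions reflected off $Y$} if $(X,Y)$ stays in $W^{n,n+1}$ and there are continuous adapted non-decreasing processes $K_i^\pm$, started from zero, with the following properties.
\begin{enumerate}[(a)]
\item $K_1^-=K_{n+1}^+=0$. Otherwise $K_i^-$ increases only when $X_i=\pi(Y_{i-1})$, and $K_i^+$ only when $X_i=\pi(Y_i)$.
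\item For every $\phi\in\D$ the process
\begin{align*}
N_i^\phi(t)={}&\phi(X_i(t))-\phi(X_i(0))-\int_0^tL\phi(X_i)\,du\\
&-\int_0^t\nabla\phi(Y_{i-1})\,dK_i^-+\int_0^t\nabla\phi(Y_i)\,dK_i^+
\end{align*}
is a local martingale in the filtration $\F_t\vee\sigma(Y)$.
\item $[N_i^\phi,N_j^\psi]=0$ for $i\ne j$ and $\phi,\psi\in\D$.
\end{enumerate}
\end{defn}

\begin{rmk}
Conditions (b) and (c) are the weak form of the requirement that the driving noises be independent of $Y$ and of each other. To compare with \cite{AOW}, assume (\textbf R) and use the original coordinate, with scale function $s$. Their system is
\[
dX_i=\sqrt{2a(X_i)}\,d\beta_i+b(X_i)\,dt+d\tilde K_i^--d\tilde K_i^+,
\]
with further terms at reflecting endpoints, where the $\beta_i$ are independent Brownian motions independent of $Y$. Functions in $\D$ are $C^2$ in the interior. Under (\textbf{BC+}) they are $C^2$ up to a reflecting endpoint and have zero derivative there. It\^o's formula then gives (b) and (c), with $dK_i^\pm=s'(X_i)\,d\tilde K_i^\pm$. So their process satisfies Definition \ref{reflected}. Conversely, testing (b) and (c) with $C_c^2$ functions recovers these equations while the particles are in the interior.
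\end{rmk}

The following two propositions are proved in Section \ref{proofs}.

\begin{prop}\label{existence}
For every initial law on $W^{n,n+1}$ there is a pair $(X,Y)$ satisfying Definition \ref{reflected}.
\end{prop}

To describe its transitions, take $(x,y)\in W^{n,n+1}$, a vector $\eta$, and a box $\prod_{j=1}^{n+1}(a_j,b_j]$ with $b_j<\eta_j<a_{j+1}$. We allow $a_1=l-$, meaning that the first side is $[l,b_1]$, and we allow $b_{n+1}=r$. We read $\hat p_t(\cdot,M\xi)$ as zero for $\xi=l-$ and for $\xi=r$. For $1\le i\le n+1$ and $1\le k\le n$, put
\begin{align*}
A_{ij}&=P_t(x_i,(a_j,b_j]),& B_{ij}&=\one(i\le j)-P_t(x_i,[l,\eta_j]),\\
C_{kj}&=\hat p_t(y_k,Ma_j)-\hat p_t(y_k,Mb_j),& D_{kj}&=\hat p_t(y_k,M\eta_j).
\end{align*}
Here $A$ and $C$ have $n+1$ columns, while $B$ and $D$ have $n$.

\begin{prop}\label{kernel}
Every pair satisfying Definition \ref{reflected} is Markov with respect to $(\F_t)$, with a transition kernel $Q_t$ determined as follows. For $t>0$, the measure $Q_t((x,y),\cdot)$ is carried by the points $(x',M\eta)$ with $\eta\prec x'$. On the set where $b_j<\eta_j<a_{j+1}$ for all $j$,
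\begin{equation}\label{block}
Q_t\Big((x,y),\prod_j(a_j,b_j]\times d\eta\Big)
=e^{-\lambda t}\,\frac{\hat h(M\eta)}{\hat h(y)}\det\begin{pmatrix}A&B\\C&D\end{pmatrix}d\eta .
\end{equation}
In particular, the law of $(X,Y)$ is determined by its initial law.
\end{prop}

\subsection{Intertwining and the main theorem}

For $x\in W^{n+1}$ define
\[
h(x)=\int_{\eta\prec x}\hat h(M\eta)\,d\eta .
\]
When $h(x)<\infty$, let $\Lambda(x,\cdot)$ be the law of $(x,M\eta)$, where $\eta$ has density $\hat h(M\eta)\one(\eta\prec x)/h(x)$. In a coordinate with scale function $s$, the measure $d\eta$ becomes $\prod_k ds(\eta_k)$, so these are the function and the kernel of \cite{AOW}.

\begin{prop}\label{intertwining}
On $\{h<\infty\}$ we have $P_t^{n+1}h=e^{\lambda t}h$. The Doob transform $P_t^{n+1,h}=e^{-\lambda t}h^{-1}\circ P_t^{n+1}\circ h$ satisfies
\[
P_t^{n+1,h}\Lambda=\Lambda Q_t .
\]
\end{prop}

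\begin{proof}
Put $y=M\xi$ in \eqref{block}, multiply by $\hat h(y)$ and integrate over $\xi\prec x$. The variable $\xi_k$ occurs only in row $k$ of $(C\ \ D)$. Suppose the $a_j$, $b_j$ and $\eta_j$ avoid the exceptional null sets of \eqref{siegmund}. Then the integral of that row has entries
\[
A_{k+1,j}-A_{kj}\qquad\text{and}\qquad B_{k+1,j}-B_{kj}+\one(k=j).
\]
Subtracting the differences of consecutive upper rows turns the lower rows into $(0\ \ \mathrm{Id})$. The determinant is therefore $\det A=P_t^{n+1}(x,\prod_j(a_j,b_j])$. Such boxes determine a measure on $\{\eta\prec x'\}$, so
\[
h(x)\,\Lambda Q_t(x,dx'\,d\eta)=e^{-\lambda t}P_t^{n+1}(x,dx')\,\hat h(M\eta)\one(\eta\prec x')\,d\eta .
\]
Comparing total masses gives the first assertion, and dividing by $h(x)$ gives the second.
\end{proof}

\begin{thm}\label{main}
Let $L$ be any regular one dimensional diffusion without killing. Let $\hat h$ be a positive eigenfunction of $\hat P_t^n$, and let $x\in W^{n+1}$ satisfy $h(x)<\infty$. Then there is a pair $(X,Y)$, unique in law, with initial law $\Lambda(x,\cdot)$, in which $Y$ has semigroup $\hat P_t^{n,\hat h}$ and $X$ is a system of $n+1$ $L$-diffusions reflected off $Y$.

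The level $X$ is a Markov process with semigroup $P_t^{n+1,h}$, started from $x$. The conditional law of $(X(t),Y(t))$ given $(X(u);u\le t)$ is $\Lambda(X(t),\cdot)$.
\end{thm}

\begin{proof}
Existence and uniqueness are Propositions \ref{existence} and \ref{kernel}. The rest is the argument of Rogers and Pitman \cite{RP}. Let $0=t_0<\cdots<t_k$, and suppose that given $X(t_0),\dots,X(t_{k-1})$ the pair at time $t_{k-1}$ has law $\Lambda(X(t_{k-1}),\cdot)$. By the Markov property and Proposition \ref{intertwining}, its conditional law at time $t_k$ is $P^{n+1,h}_{t_k-t_{k-1}}\Lambda(X(t_{k-1}),\cdot)$. This identifies the transition of $X$, and also gives the same hypothesis at time $t_k$. Both claims follow by induction.
\end{proof}

\begin{rmk}\label{types}
If $l$ is a trap we may take $x_1=l$. Then $X_1$ stays at $l$. The other $n$ particles lie above the corresponding particles of $Y$, and form a Doob transform of $L$-diffusions killed on meeting or on hitting $l$. This is the interlacing with equal numbers of particles in \cite{AOW}. If $r$ is also a trap, taking in addition $x_{n+1}=r$ gives their third type, in which $X$ has one particle fewer than $Y$.
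\end{rmk}

\section{Applications and examples}

Except in Section \ref{sticky}, speed measures here have no atoms, and we identify a dual particle with its position. We no longer insist on natural scale.

\subsection{Squared Bessel processes of every positive dimension}

The process $BESQ(d)$ has generator $2x\frac{d^2}{dx^2}+d\frac d{dx}$. For $0<d<2$ we take it to be instantaneously reflecting at $0$. Let $\Delta_n$ be the Vandermonde determinant in $n$ variables. By \emph{non-intersecting} processes we mean here the Doob transform by $\Delta_n$. The following statements are proved in \cite[Section 3.7]{AOW} for $d\ge2$.

\begin{prop}
Let $d>0$, and let $x$ have positive, strictly increasing coordinates.
\begin{enumerate}[(a)]
\item Reflect $n+1$ $BESQ(d)$ processes, started from $x$, off $n$ non-intersecting $BESQ(d+2)$ processes with initial density proportional to $\Delta_n(y)\one(y\prec x)$. The reflected particles are $n+1$ non-intersecting $BESQ(d)$ processes.
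\item Reflect $n$ $BESQ(2-d)$ processes, started from $x$, off $n$ non-intersecting $BESQ(d)$ processes with initial density proportional to $\Delta_n(y)\prod_ky_k^{d/2-1}$ on $0<y_1<x_1<\cdots<y_n<x_n$. The reflected particles are $n$ non-intersecting $BESQ(d+2)$ processes.
\end{enumerate}
\end{prop}

\begin{proof}
The $BESQ(d)$ semigroup maps $x^k$ to a monic polynomial of degree $k$, so $\Delta_n$ is invariant for its Karlin-McGregor semigroup. The processes $BESQ(d)$ and $BESQ(2-d)$, the latter stopped or killed at $0$, are conjugate. Their scale densities are $x^{-d/2}$ and $x^{d/2-1}$. The Doob transform of the killed $BESQ(2-d)$ process by $x^{d/2}$ is $BESQ(d+2)$, see \cite{GY}.

For (a), apply Theorem \ref{main} to $BESQ(d)$ with $\hat h(y)=\Delta_n(y)\prod_k y_k^{d/2}$. Then $h=\Delta_{n+1}/n!$. For (b), apply it to $BESQ(2-d)$ with $\hat h=\Delta_n$ and an extra particle at $0$, as in Remark \ref{types}. Integrating the determinant shows that $h$ is a multiple of $\Delta_n(x)\prod_k x_k^{d/2}$.
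\end{proof}

\subsection{Sticky Brownian motions}\label{sticky}

Let $m=2\,dx+\theta\delta_0$ on $[0,\infty)$, with $0<\theta<\infty$. This is sticky reflecting Brownian motion. With $M(x)=2x+\theta$ we have $\hat l=0$ and $\hat E=[\theta,\infty)$, and the position of a dual particle is an elastic Brownian motion. The function $\hat h(y)=y$ is invariant. After the Doob transform, $\pi(Y)+\theta/2$ is a three dimensional Bessel process reflected upwards at $\theta/2$.

Start this barrier with density proportional to $2\eta+\theta$ on $(x_1,x_2)$. By Theorem \ref{main}, two sticky Brownian motions reflected off it are distributed as two sticky Brownian motions kept apart by the Doob transform with
\[
h(x_1,x_2)=(x_2-x_1)(x_1+x_2+\theta).
\]

The same measure on $\mathbb R$ gives a sticky point in the interior. The dual is then Brownian motion with the time spent in one interval of length $\theta$ removed. Here $\hat h=1$ gives $h=x_2-x_1$.

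\subsection{Consistent dynamics on Gelfand-Tsetlin patterns}

Call a diffusion \emph{conservative} if it has no exit or absorbing endpoint. Let $L_1,\dots,L_N$ be conservative diffusions with atomless speed measures on a common interval $(l,r)$.

Following \cite[Section 3.1]{AOW}, we call the sequence \emph{consistent} if for each $1\le n<N$ the $n$-particle Karlin-McGregor semigroup of $\hat L_{n+1}$ has a continuous positive eigenfunction $\hat h_n$ with the following property. Put $h_1=1$, and let $h_{n+1}$ be the function $h$ formed from $L_{n+1}$ and $\hat h_n$. Then these functions are finite in the interior, and the $\hat h_n$-transform of $n$ $\hat L_{n+1}$-diffusions equals the $h_n$-transform of $n$ $L_n$-diffusions.

For a consistent sequence, start level $N$ from any interior point of $W^N$ and choose the other levels successively with the kernels $\Lambda$. By Theorem \ref{main}, level $n$ has the same law in the pair $(n-1,n)$ as in the pair $(n,n+1)$. Glue these laws along their common levels. The result is a process in Gelfand-Tsetlin patterns in which each level is Markov and is reflected off the level before it.

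\begin{prop}
\begin{enumerate}[(a)]
\item The sequence $L_1,\dots,L_N$ is consistent if and only if, for every $n<N$, $L_n$ is the Doob transform of $\hat L_{n+1}$ by a positive eigenfunction $\psi_n$ of its one-particle semigroup.
\item For every $N$, every conservative diffusion with atomless speed measure is the last term $L_N$ of a consistent sequence.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Given the $\psi_n$, which are continuous, put $\hat h_n(y)=h_n(y)\prod_k\psi_n(y_k)$. By induction $h_n$ is continuous on the closed chamber in $(l,r)^n$, and it is an eigenfunction by Proposition \ref{intertwining}. So $\hat h_n$ is an eigenfunction, and the two transforms agree.

Conversely, let the sequence be consistent, and assume inductively that $h_n$ is continuous. The two transformed $n$-particle processes have the same law. The dual particles never visit $l$ or $r$, so these points are inaccessible for $L_n$.

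Let $p_t^J$ and $q_t^J$ be the kernels of $L_n$ and $\hat L_{n+1}$ killed on leaving an interval $J$. Take relatively compact open intervals $J_1<\cdots<J_n$ with disjoint closures. Restrict both laws to paths that stay in $\prod_iJ_i$. With $H=\hat h_n/h_n$ and a constant $c$, this gives
\[
\prod_ip_t^{J_i}(x_i,dx_i')=e^{ct}\frac{H(x')}{H(x)}\prod_iq_t^{J_i}(x_i,dx_i').
\]
Both products have full support in the box, so the continuous function $H$ factorizes there as $\prod_i\psi^i(x_i)$. Hence
\[
p_t^{J_i}(x,dx')=\kappa_i(t,x)\frac{\psi^i(x')}{\psi^i(x)}\,q_t^{J_i}(x,dx'),\qquad \prod_i\kappa_i(t,x_i)=e^{ct}.
\]
Thus $\kappa_i$ does not depend on $x$, and the semigroup property gives $\kappa_i=e^{c_it}$.

A relation of this form passes to subintervals. It determines $c_i$, and it determines $\psi^i$ up to a factor. Since $J_1$ is arbitrary, we may let it increase to $(l,r)$. We obtain the same relation for the full semigroups, with some function $\psi_n$. This is an eigenfunction because $L_n$ has infinite lifetime. Finally, $H(x)/\prod_i\psi_n(x_i)$ is locally constant and hence constant. So $h_{n+1}$ is continuous, and the induction continues.

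(b) It suffices to find a positive eigenfunction $\psi$ for the dual of a conservative diffusion. The transformed process is again conservative, with atomless speed measure $\psi^2\hat m$, so the step can be repeated.

Each endpoint is either natural or killing for the dual. Suppose one of them, say $r$, is natural. Let $\psi$ be the increasing fundamental solution of $\hat L\psi=\psi$, which vanishes at $l$ if that point is accessible. By \cite{UZ}, the local martingale $e^{-t}\psi(Y(t))$ is a martingale when $r$ is natural. So $\hat P_t\psi=e^t\psi$.

If neither endpoint is natural, both are accessible. The Green function $G$ then satisfies $\int G(y,y)\,\hat m(dy)<\infty$. The Green operator is compact on $L^2(\hat m)$ and has a strictly positive kernel, so its principal eigenfunction is strictly positive. We take this as $\psi$.
\end{proof}

The step from $L_{n+1}$ to $L_n$ is a Darboux transformation, compare \cite{KY}. Sufficiency of the condition in (a) underlies the examples of \cite{AOW}. Part (b) needs the generality of Theorem \ref{main} even for very regular $L_N$. For reflecting Brownian motion on $[0,\pi]$, for instance, $L_{N-1}$ has drift $\cot x$ and so violates (\textbf{YW}).

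\section{Existence and transition kernels for the reflected system}\label{proofs}

\subsection{Existence}

\begin{proof}[Proof of Proposition \ref{existence}]
Put $Y_0\equiv\hat l$, $Y_{n+1}\equiv\hat r$, $\pi(\hat l)=l$ and $\pi(\hat r)=r$.

\emph{Step 1: fixed barriers.} Let $y^-<y^+$ lie in $\hat E\cup\{\hat l,\hat r\}$. Let $\xi$ be the diffusion in natural scale on $[\pi(y^-),\pi(y^+)]$ whose speed measure is the image under $\pi$ of Lebesgue measure on $(y^-,y^+)$. Between the barriers it is an $L$-diffusion. If $y^->\hat l$, it reflects at $\pi(y^-)$, possibly stickily, and we let $K^-$ be the corresponding term in its Skorokhod decomposition. If $y^-=\hat l$, it behaves at $l$ as the $L$-diffusion does, and we put $K^-=0$. Define $K^+$ in the same way. For $\phi\in\D$,
\begin{equation}\label{frozen}
\phi(\xi(t))-\int_0^tL\phi(\xi)\,du-\nabla\phi(y^-)K^-(t)+\nabla\phi(y^+)K^+(t)
\end{equation}
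is a local martingale, where terms with $K^\pm=0$ are omitted.

To see this at a lower barrier, put $z=\pi(y^-)$ and let $\theta$ be the mass of the speed measure at $z$. The It\^o-Tanaka formula produces the boundary term $\phi'(z+)K^-$. The time spent at $z$ is $\theta K^-$, and $\phi'(z+)=\nabla\phi(y^-)+\theta L\phi(z)$. These give \eqref{frozen}. The upper barrier is symmetric. Near an endpoint without a barrier we use that $\phi$ is in the domain of $L$.

If $\pi(y^-)=\pi(y^+)$, let $\xi$ be constant and put $K^\pm(t)=t/(y^+-y^-)$, again with $K^-=0$ if $y^-=\hat l$ and $K^+=0$ if $y^+=\hat r$. Then \eqref{frozen} is constant, because $\nabla\phi$ is affine on $(y^-,y^+)$ with slope $L\phi(\xi)$.

\emph{Step 2: approximation.} Take $(X(0),Y)$ with the required law. In this step and the next we condition on it and work on a fixed interval $[0,T]$.

For $k\ge1$, construct $X_1^k,\dots,X_{n+1}^k$ independently as follows. During $[j/k,(j+1)/k)$, the particle $X_i^k$ follows Step 1 with barriers $Y_{i-1}(j/k)$ and $Y_i(j/k)$. At time $(j+1)/k$ it is moved to the nearest point of its new interval. The length of an upward move is added to $K_i^{k,-}$, and that of a downward move to $K_i^{k,+}$. All jumps are bounded by the oscillation of $\pi(Y)$ over time $1/k$, so they tend to zero.

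For $\phi\in\D$, the process
\[
N_i^{k,\phi}(t)=\phi(X_i^k(t))-\phi(X_i(0))-\int_0^tL\phi(X_i^k)\,du-\int_0^tw^{k,-}dK_i^{k,-}+\int_0^tw^{k,+}dK_i^{k,+}
\]
is a continuous local martingale. Here $w^{k,-}(u)$ is an average of values of $\nabla\phi$ on the convex hull of $Y_{i-1}([u-1/k,u])$, and $w^{k,+}$ is related to $Y_i$ in the same way. Between moves this is \eqref{frozen}. At a move, the increment of $\phi$ is the integral of $\nabla\phi\circ M$ over the interval crossed.

\emph{Step 3: tightness.} Metrize $[l,r]$ by an increasing homeomorphism onto a bounded interval. Given $\varepsilon$, take $\delta$ small and $k$ large, so that the positions of the frozen barriers oscillate by less than $\varepsilon$ in time $\delta$. Suppose $X_i^k$ moves by $20\varepsilon$ within time $\delta$ of a stopping time. It must then reach a point at distance at least $2\varepsilon$ from the ranges of the barriers, and afterwards move by $\varepsilon$ as a free $L$-diffusion. By the Feller property on $[l,r]$, the probability of this tends to zero with $\delta$, uniformly in the stopping time. Aldous' criterion \cite[VI.4.5]{JS} shows that the $X_i^k$ are tight, and all limits are continuous.

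By \eqref{separated}, we can cover $[0,T]$ by finitely many relatively open intervals $U$, on a neighbourhood of each of which $\sup Y_{i-1}<\inf Y_i$. For each $U$ there is $\phi_U\in\D$ with $\nabla\phi_U\ge1$ on the convex hull of that range of $Y_{i-1}$, and $\nabla\phi_U\le-1$ on the hull of that range of $Y_i$. The condition for $Y_0$ or $Y_{n+1}$ is omitted. Indeed, choose $v\in C_c(\hat E)$ equal to $2$ and $-2$ on these two sets. By Lemma \ref{duality} and (D2), we may take $\nabla\phi_U=\alpha\hat R_\alpha v$ with $\alpha$ large.

Write $K^k=K_i^{k,-}+K_i^{k,+}$. For large $k$ and stopping times $\sigma\le\tau$ in $U$, localization and optional stopping give
\[
\E_\sigma[K^k(\tau)-K^k(\sigma)]\le\E_\sigma\big[|\phi_U(X_i^k(\tau))-\phi_U(X_i^k(\sigma))|+\|L\phi_U\|_\infty(\tau-\sigma)\big],
\]
where $\E_\sigma$ conditions on the past at $\sigma$. With the estimate for $X_i^k$, this verifies Aldous' criterion for $K_i^{k,\pm}$. It also bounds $\E_\sigma[K^k(T)-K^k(\sigma-)]$ by a constant $C$ for all large $k$. The energy inequality for increasing processes gives $\E[K^k(T)^2]\le2C^2$. Thus the $N_i^{k,\phi}$ are martingales bounded in $L^2$. By independence, so are the products $N_i^{k,\phi}N_j^{k,\psi}$ for $i\ne j$.

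\emph{Step 4: the limit.} Integrating the conditional estimates shows that the unconditional laws of $(Y,X^k,K^{k,\pm})$ are tight. Take a weak limit $(Y,X,K^\pm)$, and let $(\F_t)$ be its filtration. The law of $(X(0),Y)$ does not depend on $k$. So the convergence is stable \cite{JM}: it extends to bounded functionals that are measurable in $(X(0),Y)$ and continuous in the other variables.

The conditional law of the approximation up to time $t$, given $(X(0),Y)$, depends only on $X(0)$ and on $Y$ up to time $t$. This passes to the limit, so $Y$ is Markov with respect to $(\F_t)$. The interlacing and condition (a) pass to the limit because the convergence is locally uniform.

The function $\nabla\phi$ is Lipschitz, $Y$ has finitely many jumps above any given size on $[0,T]$, and $K^k$ is asymptotically equicontinuous. Hence
\[
\int_0^T|w^{k,-}-\nabla\phi(Y_{i-1})|\,dK_i^{k,-}\to0
\]
in probability, and likewise at the upper barrier. Also, integration of a fixed c\`adl\`ag function against $dK$ is continuous in $K$ at continuous $K$. So $N_i^{k,\phi}$ converges jointly with the other processes to $N_i^\phi$.

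Now restrict to the event that the conditional second moments of the $K_i^{k,\pm}(T)$ are at most $c$ for all $k\ge c$. It depends only on $(X(0),Y)$, and its probability tends to one as $c\to\infty$. On this event the martingales of Step 3 are uniformly integrable. Therefore $N_i^\phi$ and $N_i^\phi N_j^\psi$, for $i\ne j$, are martingales there in the filtration $\F_t\vee\sigma(Y)$. This proves (b) and (c).
\end{proof}

\subsection{Transition kernels}

Let $(X,Y)$ satisfy Definition \ref{reflected}, and put
\[
Z(t)=e^{\lambda t}\,\hat h(Y(0))/\hat h(Y(t)).
\]
For bounded $G$ we have
\begin{equation}\label{undo}
\E[Z(t+u)G(Y(t+u))\mid\F_t]=Z(t)\,\hat P_u^nG(Y(t)).
\end{equation}
In particular $Z$ is a supermartingale with right-continuous mean, and we take a c\`adl\`ag version.

Fix a real matrix $(c_{ij})$ with $n+1$ rows and $2n+1$ columns. For $\mathbf f=((f_j,v_j))_{j=1}^{2n+1}\in\A^{2n+1}$ define
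\[
F(\mathbf f;x,y)=\det\begin{pmatrix}f_j(x_i)+c_{ij}\\ v_j(y_k)\end{pmatrix},
\]
with rows indexed by $1\le i\le n+1$ and $1\le k\le n$. The next lemma says that these determinants evolve as if there were no reflection.

\begin{lem}\label{free}
Let the $f_j$ be $C^1$, with derivatives compactly supported in $(l,r)$, and let $v_j=f_j'\circ\pi$. Then
\[
\E[Z(t)F(\mathbf f;X(t),Y(t))\mid\F_0]=F(\mathbf P_t\mathbf f;X(0),Y(0)).
\]
\end{lem}

\begin{proof}
\emph{Step 1: a martingale.} Suppose first that each column of $\mathbf f$ has the form $(\phi,w)=\mathbf R_\alpha(f,v)$ with $(f,v)\in\A$. By Lemma \ref{duality}, $\phi\in\D$ and $\nabla\phi=w$. Put
\[
\mathbf L(\phi,w)=\alpha(\phi,w)-(f,v)=(L\phi,\hat Lw).
\]
Let $\dot F(\mathbf f;x,y)$ be the sum over $j$ of the determinants in which column $j$ is replaced by $(L\phi_j(x_i);\hat Lw_j(y_k))$. The same sum is obtained by making this replacement one row at a time. We claim that
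\begin{equation}\label{mart}
Z(t)F(\mathbf f;X(t),Y(t))-\int_0^tZ(u)\dot F(\mathbf f;X(u),Y(u))\,du
\end{equation}
is a martingale.

Laplace expansion gives $ZF=\sum_S\pm U_SV_S$, summed over sets $S$ of $n$ columns, where
\[
U_S=Z\det(w_j(Y_k))_{j\in S},\qquad V_S=\det(\phi_j(X_i)+c_{ij})_{j\notin S}.
\]
By \eqref{undo} and the Karlin-McGregor formula,
\[
\E[U_S(t+u)\mid\F_t]=Z(t)\det(\hat P_uw_j(Y_k(t)))_{j\in S}.
\]
Since $\hat P_uw=w+\int_0^u\hat P_{u'}\hat Lw\,du'$, the process $U_S$ is a martingale plus a drift. The drift is obtained by applying $\hat L$ to one row at a time, and it is bounded by a multiple of $Z$. In particular $U_S$ is of class (D) on bounded intervals.

Each $N_i^\phi$ is continuous and adapted, so it is also an $(\F_t)$-local martingale. The minor $V_S$ is bounded and linear in each row, and by (c) different rows have zero covariation. So $dV_S$ is the sum of the determinants in which one row is replaced by its differential.

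Moreover $[U_S,N_i^\phi]=0$. To see this, condition on $Y$. A Riemann sum $\sum\delta U_S\,\delta N_i^\phi$ is then an integral of a deterministic step function against a continuous local martingale. Its bracket is at most $\max\delta\langle N_i^\phi\rangle\cdot\sum(\delta U_S)^2$, which tends to zero in probability with the mesh.

Now integrate $U_SV_S$ by parts and sum over $S$. The $du$ terms add up to $Z\dot F$. Since $K_i^\pm$ is continuous, left limits may be replaced by values in the integrals against it. The coefficient of $dK_i^-$ is then $Z$ times the determinant in which the row of $X_i$ is replaced by $(w_j(Y_{i-1}))_j$. This is already the row of $Y_{i-1}$, so the coefficient is zero. The coefficient of $dK_i^+$ vanishes in the same way. Hence \eqref{mart} is a local martingale. It is dominated by a multiple of $\sum_S|U_S|+\int Z\,du$, so it is a martingale.

\emph{Step 2: running the semigroup backwards.} Fix $G\in\F_0$ and put
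\[
\Theta_u(\mathbf f)=\E[\one_GZ(u)F(\mathbf f;X(u),Y(u))].
\]
This is affine in each column and continuous in the supremum norm, uniformly in $u$. By Step 1 it is Lipschitz in $u$ when the columns lie in $\mathbf R_\alpha\A$.

Suppose the columns lie in $\mathbf R_\alpha^2\A$. Their images under $\mathbf L$ then lie in $\mathbf R_\alpha\A$. So $u\mapsto\Theta_u(\mathbf f)$ is $C^1$, with derivative $\E[\one_GZ(u)\dot F(\mathbf f;X(u),Y(u))]$. By Lemma \ref{duality}, $\mathbf P_u\mathbf f$ also has columns in $\mathbf R^2_\alpha\A$. It is $C^1$ in $u$ for the supremum norm, with derivative $\mathbf L\mathbf P_u\mathbf f$. The two contributions to the derivative of $u\mapsto\Theta_u(\mathbf P_{t-u}\mathbf f)$ therefore cancel, and
\[
\Theta_t(\mathbf f)=\Theta_0(\mathbf P_t\mathbf f).
\]

Finally, let $\mathbf f$ be as in the statement. Then $(\alpha\mathbf R_\alpha)^2\mathbf f\to\mathbf f$ boundedly and pointwise as $\alpha\to\infty$. Since $Z(t)$ is integrable, the identity passes to the limit.
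\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
A time shift of $(X,Y)$ again satisfies Definition \ref{reflected}. So it suffices to identify the conditional law of $(X(t),Y(t))$ given $\F_0$. Write $(x,y)=(X(0),Y(0))$, and let $\mu$ be this conditional law weighted by $Z(t)$. By separability, the identity of Lemma \ref{free} holds for $\mu$ for all test functions at once, almost surely. By \eqref{undo}, the second marginal of $\mu$ is the law of $M\eta$ under $\det D\,d\eta$. Hence we can write $\mu=\mu_\eta(dx')\,d\eta$, where $\mu_\eta$ has total mass $\det D$.

\emph{Step 1: choice of columns.} Take disjoint closed intervals $I_1<\cdots<I_{2n+1}$ in $[l,r]$. Let $f_{2j-1}=\chi_j$ be a function as in Lemma \ref{free} that is supported in $I_{2j-1}$, and put $c_{i,2j-1}=0$. Let $\rho_j\in C_c(l,r)$ be supported in $I_{2j}$, and put
\[
f_{2j}(\xi)=\int_l^\xi\rho_j,\qquad c_{i,2j}=-\one(i>j)\int_l^r\rho_j .
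\]
Evaluate the determinant at $(x',y')\in W^{n,n+1}$. List its rows in the order of the positions
\[
(z_1,\dots,z_{2n+1})=(x_1',\pi(y_1'),x_2',\dots,x_{n+1}'),
\]
which are non-decreasing. An entry $(p,q)$ with $p<q$ vanishes unless $z_p\ge\min I_q$. An entry with $p>q$ vanishes unless $z_p\le\max I_q$.

We now argue as in \cite[Lemma 1]{Warren}. Let $\sigma$ be a permutation other than the identity. Let $p$ be the least point that it moves, and put $p'=\sigma^{-1}(p)>p$. A non-zero term for $\sigma$ would require
\[
z_p\ge\min I_{\sigma(p)}>\max I_p\ge z_{p'},
\]
which is impossible. Only the diagonal remains, and the determinant equals $\prod_j\chi_j(x_j')\prod_j\rho_j(\pi(y_j'))$.

\emph{Step 2: the block determinant.} After $\mathbf P_t$ is applied, column $2j$ becomes the integral of column $j$ of $\binom BD$ against $\rho_j(\eta_j)\,d\eta_j$. Let $\chi_j$ tend to $\one_{(a_j,b_j]}$, making its monotone transitions just to the right of $a_j$ and $b_j$. Since $M$ is right-continuous and $\hat p_t$ is continuous, column $2j-1$ tends to column $j$ of $\binom AC$. Passing from the interleaved order to block order permutes rows and columns in the same way. Since the $\rho_j$ are arbitrary, Lemma \ref{free} gives
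\begin{equation}\label{boxes}
\mu_\eta\Big(\prod_j(a_j,b_j]\Big)=\det\begin{pmatrix}A&B\\C&D\end{pmatrix}
\end{equation}
for almost every $\eta$ with $b_j<\eta_j<a_{j+1}$. This is \eqref{block}.

\emph{Step 3: there is no other mass.} For almost every $\eta$, equation \eqref{boxes} holds for all admissible boxes with rational endpoints, and no $\eta_j$ is an atom of $m$ or of any $P_t(x_i,\cdot)$. Take $a_1=l-$ and $b_{n+1}=r$, and let $b_j\uparrow\eta_j$ and $a_{j+1}\downarrow\eta_j$. The left side of \eqref{boxes} tends to $\mu_\eta\{x':\eta\prec x'\}$.

In the limit on the right, replace the first $n+1$ columns by their partial sums. For $j\le n$ the $j$th sum is $(P_t(x_i,[l,\eta_j]);-\hat p_t(y_k,M\eta_j))$, and the last sum is $(1;0)$. For each $j\le n$, add column $j$ of $\binom BD$ to the $j$th sum. The first $n+1$ columns are now $(\one(i\le j);0)$, so the determinant equals $\det D$. This is the total mass of $\mu_\eta$.

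Therefore $\mu$ is carried by $\{\eta\prec x'\}$, where it is determined by \eqref{boxes}. It depends only on $(x,y)$, which proves the Markov property and the proposition.
\end{proof}

\section{Appendix}

The following resolvent argument is a version, for general speed measures, of the one in the appendix of \cite{AOW}.

\begin{proof}[Proof of Lemma \ref{duality}]
Let $(f,v)\in\A$ and $w=\hat R_\alpha v$. By symmetry, $\hat P_t$ is a contraction of $L^1(\hat m)$, so $w$ is bounded and integrable. By (D3), $w'$ is constant on each gap. Hence $w'=g\circ\pi$, where
\[
g(x')-g(x)=\int_x^{x'}(\alpha w-v)(M(\xi))\,d\xi .
\]
The integrand is integrable on $(l,r)$, so $g\in C[l,r]$. Put $\phi=(f+g)/\alpha$. Then $d\phi=(w\circ M)\,dx$. By (D3) again, $\phi\in\D$, with $\nabla\phi=w$ and $L\phi=g$. Thus $\alpha\phi-L\phi=f$, and so $\phi=R_\alpha f$. This proves the assertions about $\mathbf R_\alpha$.

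It follows that, for finite $x<x'$, the two sides of
\[
P_tf(x')-P_tf(x)=\int_x^{x'}\hat P_tv(M(\xi))\,d\xi
\]
have the same Laplace transform in $t$. If $v\in C_c(\hat E)$, both sides are right-continuous in $t$, so they agree. Both sides are continuous in $v\in L^1(\hat m)$, so the identity holds on all of $\A$. It extends to $x,x'\in[l,r]$ by continuity. Hence $\mathbf P_t$ preserves $\A$.
\end{proof}

\end{document}
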